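\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}

\title{On Pareto Optimal Auctions with Private Budgets\\ and Arbitrary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
Advertisers have budgets, and their valuations vary with the keyword, with the slot, and with the number of ads they have already won. Incentive compatible auctions that are Pareto optimal under budgets are known only for very restricted valuations, and a series of impossibility theorems stands in the way of more. These theorems all ask for dominant strategies. We show that the obstruction disappears under Bayesian incentive compatibility, and that randomization alone does not remove it.

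We prove three results.
(1)~For arbitrary private valuations, private budgets, arbitrary feasibility constraints, and every independent prior with bounded support, there is a Bayesian incentive compatible, individually rational auction that never exceeds a budget and is \emph{exactly} Pareto optimal. Each realized outcome is Pareto optimal, and no other rule, incentive compatible or not, is better for all types of all bidders and for the auctioneer. The theorem extends to bidders with income effects and risk aversion.
(2)~For priors with a positive density, the auctions that we construct are the only ones without positive transfers that have these properties.
(3)~With dominant strategies, no randomized, individually rational auction without positive transfers makes the realized outcome Pareto optimal. This holds for two bidders with public budgets and either diminishing marginal or additive valuations. It settles a case left open by D\"utting, Henzinger, and Starnberger.
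\end{abstract}

\newpage
\setcounter{page}{1}

\section{Introduction}

A sponsored search auction sells the slots of many search result pages (\emph{rounds}), and the budget of an advertiser ties these rounds together. Without budgets, the Vickrey--Clarke--Groves (VCG) auction is incentive compatible and efficient whatever the valuations are. With budgets it may charge more than a bidder can pay. The appropriate notion of efficiency is then \emph{Pareto optimality}: no trade of slots and money that respects the budgets should help one participant without hurting another.

Dobzinski, Lavi, and Nisan~\cite{DLN} achieved Pareto optimality for identical items and public budgets by adapting the clinching auction of Ausubel~\cite{Ausubel}. Colini-Baldeschi, Henzinger, Leonardi, and Starnberger~\cite{CHLS} did so for multiple rounds with several slots each, and Goel, Mirrokni, and Paes Leme~\cite{GMP} for all polymatroids. In each of these auctions the private valuation of a bidder is a single number. Attempts to go further have led to impossibility theorems. There is no deterministic, incentive compatible, Pareto optimal auction if the budgets are private~\cite{DLN}, if the sets of keywords that the bidders want are private~\cite{FLSS}, if the marginal valuations are diminishing~\cite{CHLS,LM,GMP}, or if the valuations are additive over different items~\cite{DHS}. Much of the later work therefore gives up Pareto optimality and approximates a surrogate objective, the liquid welfare~\cite{DPL}.

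We return to the original question: can an auction with budgets be incentive compatible and Pareto optimal for the valuations that bidders really have? The answer depends on the solution concept.

If truth-telling has to be a Bayes--Nash equilibrium, the answer is yes. We construct an auction that we call \emph{balanced}. It exists for every finite set of feasible assignments, for arbitrary private valuations and private budgets, and for every independent prior with bounded support (Theorems~\ref{thm:prop}--\ref{thm:allpay}). It covers all the settings listed above at once, and it is deterministic if the slots are divisible. It even satisfies a stronger condition than these papers ask for, namely \emph{interim} Pareto optimality, in which every type of every bidder counts as a separate participant. As far as we know, this is the first incentive compatible auction with budgets that is exactly Pareto optimal for unrestricted valuations.

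The construction does not need utilities to be linear in money. It works for private expected-utility preferences over assignments and payments, subject to a mild boundedness condition. Thus a risk-neutral auctioneer can implement a first-best outcome also when the bidders are risk averse or have income effects. For bidders with budgets and priors with a positive density we prove a converse: balanced auctions are the only solutions (Theorem~\ref{thm:unique}).

If truth-telling has to be a dominant strategy, the answer is no, even for randomized auctions. Randomization did overcome earlier impossibilities. The auctions of~\cite{BCMX,CHLS,DHS} are incentive compatible in expectation, and their realized outcomes are Pareto optimal. D\"utting, Henzinger, and Starnberger~\cite{DHS} ruled out Pareto optimality \emph{in expectation} for additive valuations. Their theorem does not cover the weaker requirement on realized outcomes, and they list randomized auctions for non-additive valuations as open~\cite[Tables 1 and 2]{DHS}. We prove impossibility in both cases (Theorem~\ref{thm:imp}).

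The positive result has three limitations. The auctioneer has to know the prior, individual rationality holds in expectation over the types of the other bidders, and the auction comes from a fixed point for which we give no efficient algorithm. Independence of the types cannot be dropped if interim Pareto optimality is required (Theorem~\ref{thm:corr}). We do not know whether it can be dropped if only the realized outcomes have to be Pareto optimal.

{\bf Technical contributions.} The proofs rest on the following ideas.

(1) Pareto optimality asks that the assignment maximize a weighted sum of the valuations, and that a bidder of weight less than one spend his entire budget. The weights cannot react to the other bids without inviting manipulation, and VCG payments cannot equal the budget against all the other bids. Both problems vanish if the weight and the payment of a bidder depend only on his \emph{own} type, and the payment equals his \emph{expected} externality. The weight is then the Lagrange multiplier of his own choice problem. One inequality gives incentive compatibility, and the same weights certify Pareto optimality. We obtain the weights and the tie-breaking rule together from a fixed point.

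(2) For uniqueness we extract weights from an arbitrary Pareto optimal auction by a minimax argument. Along each ray of valuations, incentive compatibility then forces the payment to equal the expected externality.

(3) For the impossibility we consider the probability with which a bidder wins an item that he values barely more than his rival does. We show that this probability, suitably averaged, does not change when \emph{both} bidders raise their valuations for the other items by the same amount. Pareto optimality forces it to be large when the other items are cheap. The budget forces it to be small when they are expensive.

{\bf Further related work.}
Charging the expected externality is the idea of Arrow~\cite{Arrow} and of d'Aspremont and G\'erard-Varet~\cite{AGV}, who assume quasi-linear utilities and no budgets. Searching for an equilibrium in the space of welfare weights goes back to Negishi~\cite{Negishi}. Interim efficiency was defined by Holmstr\"om and Myerson~\cite{HM}. For one item and a common public budget, balanced auctions reduce to the all-pay auctions with pooling of Laffont and Robert~\cite{LR} and Maskin~\cite{Maskin}; see Pai and Vohra~\cite{PV} for private budgets.

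The closest work in technique is on \emph{pacing}, where a bidder scales his bids to meet his budget~\cite{BBW,CKSS}. Babaioff et al.~\cite{BCHIL} study such scaling in general truthful mechanisms. Balseiro, Kroer, and Kumar~\cite{BKK} prove the existence of Bayesian pacing equilibria in standard single-item formats with budgets in expectation. These papers analyze given auction formats, and their efficiency guarantees are approximate. Our weights are pacing multipliers for the expected externality payments. For additive valuations and a prior concentrated on one profile they form a second-price pacing equilibrium, which is PPAD-hard to compute~\cite{CKK}. Our passage from finite to arbitrary priors follows the ideas of distributional strategies~\cite{MW} and endogenous tie-breaking~\cite{JSSZ}.

Le~\cite{Le} characterizes the domains of combinatorial auctions with budgets on which Pareto optimality is implementable in dominant strategies. Impossibility theorems for dominant strategies with general non-quasi-linear preferences appear in~\cite{MMP,Baisa}. On the Bayesian side, Garratt and Pycia~\cite{GP} show that income effects can make efficient bilateral trade possible, and Miralles~\cite{Miralles} studies efficient mechanisms without money. For approximations of the liquid welfare by truthful auctions and by equilibria of simple auctions see~\cite{DPL,FLP,KST}.

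Section~\ref{sec:def} fixes the model. Section~\ref{sec:bal} defines balanced auctions and proves that they exist. Section~\ref{sec:allpay} specializes them to sponsored search with budgets and states the uniqueness theorem. Section~\ref{sec:imp} contains the impossibility results. The appendix contains the proofs that are not given in the text.

\section{Problem statement and definitions}
\label{sec:def}

There are bidders $I=\{1,\dots,n\}$ and a finite set $O$ of feasible \emph{assignments}. In sponsored search an assignment specifies who receives each slot of each round, but we make no use of this structure. An \emph{allocation} $(o,p)$ consists of an assignment $o\in O$ and a payment vector $p\in\R^n$.

Bidder $i$ has a private \emph{type} $\theta_i$ in a compact metric space $\Theta_i$. The type determines a budget $b_i=b(\theta_i)\geq 0$ and a utility $u_i=u(\theta_i,o,p_i)$ for all payments $p_i\leq b_i$. A payment above the budget has utility $-\infty$. An allocation is \emph{legal} if $p_i\leq b_i$ for all $i$. The utility of the auctioneer is $\sum_i p_i$, and all participants maximize their expected utility. The types are drawn from a commonly known \emph{prior} under which all budgets are positive with probability one. The types are independent unless we say otherwise.

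\noindent
{\bf The standard case.} A type is a pair $(v_i,b_i)$ with an arbitrary valuation $v_i:O\to\R_{\geq0}$, and $u_i=v_i(o)-p_i$. This includes valuations that depend on the keyword and the slot, private sets of interest, diminishing marginal valuations, and complements.

\noindent
{\bf The general case.} The functions $b$ and $u$ are continuous, $u$ is non-increasing in the payment, and $u(\theta_i,o,0)\geq0$. We further assume that there are constants $L>0$ and $K\geq0$ such that for all types $\theta_i$ and all $o\in O$,
\begin{equation}\label{eq:R}
\text{the maximum of } L\,u(\theta_i,o,q)+q \text{ over } q\leq b(\theta_i)\text{ is attained at some } q\in[-K,0].
\end{equation}
The standard case satisfies~\eqref{eq:R} with $L=1$ and $K=0$, and we always use these constants for it. Condition~\eqref{eq:R} also holds if $u$ is concave in the payment and the marginal utility of money is bounded away from zero at $q=0$ and tends to zero uniformly as $q\to-\infty$.

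\noindent
{\bf The divisible case.} This is the standard case in which convex combinations of assignments are feasible too and the valuations are extended linearly. Divisible slots with additive valuations, as in~\cite{CHLS}, are an example.

\noindent
{\bf Properties of the auctions.} An auction maps the reported types measurably to a lottery over legal allocations. The \emph{interim utility} $U_i(\theta_i)$ is the expected utility of type $\theta_i$ when all bidders report truthfully. The expectation is over the other types and the coins of the auction.

An auction is \emph{Bayesian incentive compatible} if almost every type maximizes his expected utility by reporting his valuation and his budget truthfully, given that the others do. It is \emph{individually rational} if $U_i(\theta_i)\geq0$ for almost all types and the expected revenue is non-negative. It makes \emph{no positive transfers} if always $p_i\geq0$. For a prior with finite support, ``almost every'' means every type in the support.

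One lottery over legal allocations is \emph{Pareto superior} to another if it gives all bidders and the auctioneer at least the same expected utility, and one of them more. The payments in the superior lottery may be negative. We use three notions of optimality.
\begin{enumerate}
\item An auction is \emph{ex-post Pareto optimal} if, with probability one, nothing is Pareto superior to the realized allocation.
\item It is \emph{Pareto optimal in expectation} if, for almost every profile of types, nothing is Pareto superior to the lottery that it chooses.
\item It is \emph{interim Pareto optimal} if no other auction, incentive compatible or not, gives almost every type at least the same interim utility and the auctioneer at least the same expected revenue, with a strict gain for the auctioneer or for a set of types of positive probability.
\end{enumerate}
The first two notions are those of~\cite{CHLS,DHS}. The third also excludes trades across different profiles of types.

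\section{Balanced auction for the general case}
\label{sec:bal}

\subsection{Characterization of Pareto optimality}

Let $\lambda_i=\lambda_i(\theta_i)\in[0,L]$ be a weight that depends only on the type of bidder $i$. We say that these weights \emph{support} an auction if, with probability one, its allocation maximizes
\begin{equation}\label{eq:obj}
\sum_{i\in I}\bigl(\lambda_i\,u(\theta_i,o,p_i)+p_i\bigr)
\end{equation}
over all legal allocations. In the standard case~\eqref{eq:obj} equals $\sum_i\lambda_iv_i(o)+\sum_i(1-\lambda_i)p_i$. Support then means that $o$ maximizes $\sum_i\lambda_iv_i(o)$ and that $p_i=b_i$ whenever $\lambda_i<1$.

\begin{thm}\label{thm:char}
(a) An auction with bounded payments that is supported by positive weights is Pareto optimal in all three senses.
(b) In the standard case, and for any prior, independent or not, every interim Pareto optimal auction without positive transfers is supported by weights in $[0,1]$.
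\end{thm}

\begin{proof}[Proof of (a)]
For a fixed profile of types, a Pareto superior lottery has a strictly larger expected value of~\eqref{eq:obj}, because all weights are positive. This is impossible for a maximizer and for a lottery over maximizers, which proves the first two properties. For the third, note that $\E[\lambda_iu_i]=\E[\lambda_iU_i(\theta_i)]$ in every auction, since $\lambda_i$ depends only on $\theta_i$. An interim improvement would therefore strictly increase the overall expectation of~\eqref{eq:obj}, although~\eqref{eq:obj} is already maximal with probability one.
\end{proof}

\subsection{The auction and its properties}

For a type $\theta_i$ and a weight $\lambda_i\in[0,L]$ we define the \emph{bid} $w_i\in\R^O$ by
\begin{equation}\label{eq:bid}
w_i(o):=\max_{q\leq b(\theta_i)}\bigl(\lambda_i\,u(\theta_i,o,q)+q\bigr).
\end{equation}
This maximum is attained in $[-K,b(\theta_i)]$. To see this, let $q_0$ be the point given by~\eqref{eq:R}, and write $u(q)$ for $u(\theta_i,o,q)$. For $q<q_0$ we have $\lambda_i(u(q)-u(q_0))\leq L(u(q)-u(q_0))\leq q_0-q$, so $q_0$ is at least as good as $q$. By Berge's maximum theorem $w_i$ is continuous in $(\theta_i,\lambda_i)$. Taking $q=0$ shows that $w_i\geq0$. In the standard case $w_i(o)=\lambda_iv_i(o)+(1-\lambda_i)b_i$, which is the scaled valuation up to a constant.

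A legal allocation maximizes~\eqref{eq:obj} exactly if $o$ maximizes $\sum_iw_i(o)$ and every $p_i$ attains the maximum in~\eqref{eq:bid}. Let $S_i:=\sum_{j\neq i}w_j$. The \emph{externality} of bidder $i$ at the assignment $o$ is
\[
e_i:=\max_{o'\in O}S_i(o')-S_i(o)\geq0 .
\]

\begin{Def}\label{def:bal}
A joint distribution of types $\theta$, weights $\lambda\in[0,L]^n$, and a legal allocation $(o,p)$ with $p_i\geq-K$ for all $i$ is \emph{balanced} if the following holds.
\begin{itemize}
\item[(B1)] The types follow the prior, and the $n$ pairs $(\theta_i,\lambda_i)$ are independent.
\item[(B2)] With probability one, $(o,p)$ maximizes~\eqref{eq:obj} over all legal allocations.
\item[(B3)] $\E[p_i\mid\theta_i,\lambda_i]=\E[e_i\mid\theta_i,\lambda_i]$ for all $i\in I$.
\end{itemize}
\end{Def}

A balanced distribution defines a \emph{balanced auction} with two steps. It first draws each $\lambda_i$ from its conditional distribution given the report $\theta_i$. It then draws $(o,p)$ from its conditional distribution given $(\theta,\lambda)$.

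We treat null sets as follows. Call a pair $(\theta_i,\lambda_i)$ \emph{regular} if $b(\theta_i)>0$ and if (B2) and (B3) hold when the auction is run with this pair and truthful other bidders. Call a type regular if the pair drawn for it is regular with probability one. Almost all types are regular, and the auction replaces any other report by a fixed regular type. For priors with finite support, our construction gives deterministic weights and every type in the support is regular.

\begin{thm}\label{thm:prop}
Every balanced auction is Bayesian incentive compatible and individually rational. It is supported by the positive weights $\lambda_i^*(\theta_i):=\E[\lambda_i\mid\theta_i]$, and hence it is Pareto optimal in all three senses.
\end{thm}

\begin{proof}
Fix a bidder $i$ and let the others report truthfully. By (B1) the distribution of $S_i$ does not depend on the report or on the weight of $i$. For $w\in\R^O$ define
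\begin{equation}\label{eq:H}
H(w):=\E\Bigl[\max_{o\in O}\bigl(w(o)+S_i(o)\bigr)-\max_{o\in O}S_i(o)\Bigr].
\end{equation}
Let $(\theta_i,\lambda_i)$ be a regular pair with bid $w_i$. We claim that $\lambda_i>0$. Otherwise $w_i$ is constant, and (B2) gives $p_i=b_i$ and $e_i=0$. This contradicts (B3), since $b_i>0$.

\emph{Incentive compatibility.} Let the true type be $\theta_i$, and suppose that the auction is run with an arbitrary regular pair $(\theta_i',\lambda_i')$. If the payment exceeds $b(\theta_i)$ with positive probability, the utility is $-\infty$. Otherwise we use~\eqref{eq:bid} for the pair $(\theta_i,\lambda_i)$ and (B3) for the pair $(\theta'_i,\lambda'_i)$ to obtain
\begin{equation}\label{eq:key}
\lambda_i\,\E[u(\theta_i,o,p_i)]\;\leq\;\E[w_i(o)-p_i]\;=\;\E[w_i(o)-e_i]\;\leq\;H(w_i).
\end{equation}
For $(\theta_i',\lambda_i')=(\theta_i,\lambda_i)$ both inequalities are equalities by (B2). So the pair $(\theta_i,\lambda_i)$ gives type $\theta_i$ the utility $H(w_i)/\lambda_i$, and no regular pair gives him more. This applies to every regular pair with first entry $\theta_i$. All these pairs therefore give him the same utility,
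\begin{equation}\label{eq:same}
\E[u_i\mid\theta_i,\lambda_i]=U_i(\theta_i),
\end{equation}
and no false report is better.

\emph{Individual rationality.} We have $H(w_i)\geq0$ because $w_i\geq0$. By (B3) the expected payment of every bidder is non-negative.

\emph{Pareto optimality.} Let $G(\theta,\lambda)$ be the maximum of~\eqref{eq:obj} over the legal allocations. It is convex in $\lambda$, and $\E[\lambda\mid\theta]=\lambda^*$ by (B1). By~\eqref{eq:same},
\[
\E[\lambda_iu_i]=\E[\lambda_iU_i(\theta_i)]=\E[\lambda^*_iU_i(\theta_i)]=\E[\lambda_i^*u_i].
\]
Together with (B2) and Jensen's inequality this gives
\[
\E\Bigl[\sum_i(\lambda_i^*u_i+p_i)\Bigr]=\E[G(\theta,\lambda)]\geq\E[G(\theta,\lambda^*)].
\]
Since always $\sum_i(\lambda_i^*u_i+p_i)\leq G(\theta,\lambda^*)$, equality holds with probability one. Thus $\lambda^*$ supports the auction, and Theorem~\ref{thm:char}(a) applies.
\end{proof}

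\subsection{Existence}

\begin{thm}\label{thm:exist}
For every independent prior there is a balanced auction.
\end{thm}

We give the proof for priors with finite support here. Appendix~\ref{app:limit} derives the general statement from it.

\begin{proof}[Proof for finite support]
We look for a weight $\lambda(\theta_i)\in[0,L]$ for each type of each bidder, and for a point
\[
z_\theta=(x_\theta,\bar p_\theta)\in\Delta(O)\times\prod_i[-K,b(\theta_i)]
\]
for each profile $\theta$. Here $\Delta(O)$ is the set of probability vectors on $O$. The pairs $(\lambda,z)$ form a compact convex set of finite dimension.

Let $M_\theta(\lambda)$ be the convex hull of the points $(\mathbf 1_o,p)$ for which $(o,p)$ maximizes~\eqref{eq:obj} at the profile $\theta$ and $p_i\geq-K$ for all $i$. By the remark after~\eqref{eq:bid} and Berge's theorem, $M_\theta$ is upper hemicontinuous with non-empty, compact, convex values. Define the \emph{overpayment} of a type by
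\[
D(\theta_i):=\E\Bigl[\bar p_{\theta,i}-\sum_{o\in O}x_\theta(o)\,e_i(\theta,\lambda,o)\Bigm|\theta_i\Bigr].
\]
It is continuous in $(\lambda,z)$. Consider the correspondence that replaces each $z_\theta$ by the set $M_\theta(\lambda)$, and each $\lambda(\theta_i)$ by the point of $[0,L]$ nearest to $\lambda(\theta_i)+D(\theta_i)$. By Kakutani's theorem it has a fixed point $(\lambda,z)$.

Each $z_\theta$ is the mean of a finite lottery over maximizers of~\eqref{eq:obj}. With these lotteries and the weights $\lambda$, conditions (B1) and (B2) hold. Condition (B3) says that $D(\theta_i)=0$ for every type. There are three cases.
\begin{itemize}
\item If $0<\lambda(\theta_i)<L$, the fixed point equation gives $D(\theta_i)=0$.
\item If $\lambda(\theta_i)=0$, it gives $D(\theta_i)\leq0$. But a type of weight zero pays $b(\theta_i)$ and has externality zero in every maximizer, so $D(\theta_i)=b(\theta_i)>0$. This case does not occur.
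\item If $\lambda(\theta_i)=L$, it gives $D(\theta_i)\geq0$. By~\eqref{eq:R}, for every $o$ some payment in $[-K,0]$ attains the maximum in~\eqref{eq:bid}. Whenever bidder $i$ has this type, we charge this payment instead of $p_i$ with probability $t$. This preserves (B2) and does not affect the overpayment of any other type. The new overpayment is continuous in $t$. It is non-negative for $t=0$, and it is non-positive for $t=1$ because $e_i\geq0$. So some $t$ makes it zero.\qedhere
\end{itemize}
\end{proof}

\section{Multiple round auction for bidders with budgets}
\label{sec:allpay}

In the standard case the auction takes a simple form.

\begin{thm}\label{thm:allpay}
In the standard case, for every independent prior, there is an auction that is Bayesian incentive compatible, individually rational, and Pareto optimal in all three senses. The payment of bidder $i$ lies in $[0,b_i]$ and depends only on his own report. In the divisible case there is a deterministic auction with these properties.
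\end{thm}

\begin{proof}
Take a balanced distribution with $L=1$ and $K=0$, and replace each $p_i$ by $\E[p_i\mid\theta_i,\lambda_i]\in[0,b_i]$. If $\lambda_i<1$, the payment was $b_i$ and remains so. If $\lambda_i=1$, every legal payment attains the maximum in~\eqref{eq:bid}. The distribution is therefore still balanced, and Theorem~\ref{thm:prop} applies to it.

If $\lambda_i^*(\theta_i)<1$, then $p_i=b_i$, because $\lambda^*$ supports the auction. If $\lambda_i^*(\theta_i)=1$, then $\lambda_i=1$ with probability one. In both cases $\theta_i$ determines the payment.

In the divisible case we output the mean of the lottery over assignments. This changes no expected utility, for true or for false reports. The mean of maximizers of the linear function $\sum_i\lambda_i^*v_i$ is again a maximizer, so $\lambda^*$ still supports the auction.
\end{proof}

Thus the auction is an all-pay auction. A bidder either bids his true valuation and pays its expected VCG price, or he pays his budget and bids a scaled-down valuation whose expected VCG price equals the budget. In sponsored search with valuations that are additive over rounds and slots, every round is assigned by a maximum weight matching of the scaled valuations.

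As an example, let two bidders compete for one item, with valuations uniform on $[0,1]$ and a common budget $b<1/2$. Put $\lambda_i=\min\{1,2b/v_i\}$ and break ties uniformly. A bidder with $v_i<2b$ pays $v_i^2/2$. A bidder with $v_i\geq2b$ has expected externality $(2b)^2/2+2b(1-2b)/2=b$ and pays his budget. This is the auction of~\cite{Maskin}.

The next theorem shows that there is no other way to obtain these properties. Write a valuation as $v_i=tz$ with $t\geq0$ and $\max_oz(o)=1$. We call a prior \emph{radial} if, for every bidder and conditional on $z$ and $b_i$, the scale $t$ has a positive density on an interval $(0,\ell]$, where $\ell$ may depend on $z$ and $b_i$. An example is a prior in which, given the budget, the valuations for the slots have a positive density on a box $[0,V]^d$.

\begin{thm}\label{thm:unique}
Consider the standard case with an independent radial prior. An auction without positive transfers is Bayesian incentive compatible, individually rational, and interim Pareto optimal only if, up to null sets, it is balanced.
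\end{thm}

\section{Impossibility results}
\label{sec:imp}

\subsection{Dominant strategies}

In this subsection there is no prior and the budgets are public. An auction is \emph{incentive compatible in expectation} if, for all reports of the others, a truthful report maximizes the expected utility of a bidder over the coins of the auction. It is \emph{individually rational in expectation} if this utility is always non-negative.

\begin{thm}\label{thm:imp}
Consider two bidders with public budgets $b_1=1$ and $b_2$, where $b_2$ is a sufficiently large constant, and eleven divisible or indivisible items. Let either the items be identical and the marginal valuations diminishing, or the valuations be additive. No randomized auction is incentive compatible in expectation, is individually rational in expectation, makes no positive transfers, and on every input returns a Pareto optimal allocation with probability one. The same holds for Pareto optimality in expectation.
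\end{thm}

Assume that such an auction exists. We use inputs from the open convex set
\[
\Omega:=\{(a,\alpha,c,\gamma)\in(0,2)^4\mid a>\alpha,\ c<\gamma\}.
\]
For additive valuations, bidder~1 has valuation $a$ for each of the first ten items and $\alpha$ for the last one, and bidder~2 has valuations $c$ and $\gamma$ for them. Let $x\in[0,10]$ and $y\in[0,1]$ be the amounts of the first ten items and of the last item that bidder~1 receives.

For identical items, the marginal valuations of bidder~1 are $(a,\dots,a,\alpha)$ and those of bidder~2 are $(\gamma,c,\dots,c)$. If bidder~1 receives $j$ items, let $x=\min\{j,10\}$ and $y=j-x$.

All marginal valuations are positive, so all items are assigned with probability one. In both settings the bidders then obtain the values $ax+\alpha y$ and $c(10-x)+\gamma(1-y)$. Let $X=\E[x]$ and $Y=\E[y]$, which are functions on $\Omega$, and let $\varepsilon:=22/(b_2-2)$.

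\begin{lem}\label{lem:bounds}
On $\Omega$ the following bounds hold.
\begin{itemize}
\item[(a)] If $\alpha<\gamma$, then $Y\leq\varepsilon$.
\item[(b)] If $\gamma<\alpha\leq1/2$, then $Y\geq1/2-861c$.
\item[(c)] If $c\geq1/3$, then $Y\leq0.3\,(1+22\varepsilon)$.
\end{itemize}
\end{lem}

So $Y$ jumps by about $1/2$ or more across the boundary $\alpha=\gamma$ when $c$ is small, and by about $0.3$ at most when $c\geq1/3$. We now show that the jump cannot change when $a$ and $c$ are raised together.

Fix a smooth probability density supported in $[-1,1]$, and let $0<\eta<\rho\leq0.005$. Let $\bar X$ and $\bar Y$ be the convolutions of $X$ and $Y$ with this density in all four variables, scaled by $\rho$ in $a$ and $c$ and by $\eta$ in $\alpha$ and $\gamma$. We evaluate them at the points
\[
P(s,\sigma,\delta):=(0.65+s,\ \sigma+\delta,\ 2\rho+s,\ \sigma),\qquad s\in[0,\tfrac13],\quad\sigma\in[0.43,0.47],\quad|\delta|\leq3\eta .
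\]
The convolution at such a point involves only inputs in $\Omega$ with $\alpha,\gamma\in[0.4,0.5]$. Let $J(s,\delta)$ be the average of $\bar Y(P(s,\sigma,\delta))$ over $\sigma$. The constants in the $O$-notation below are absolute.

\begin{lem}\label{lem:rigid}
$J(\tfrac13,3\eta)-J(\tfrac13,-3\eta)=J(0,3\eta)-J(0,-3\eta)+O(\eta/\rho)$.
\end{lem}

\begin{proof}
Fix $(c,\gamma)$. By incentive compatibility, the expected utility of bidder~1 is a convex function of $(a,\alpha)$ with subgradient $(X,Y)$. Hence $(X,Y)$ is its gradient almost everywhere, and $\partial_\alpha X=\partial_aY$ in the sense of distributions. In the same way, for fixed $(a,\alpha)$ the expected utility of bidder~2 is convex in $(c,\gamma)$ with subgradient $(10-X,1-Y)$, so $\partial_\gamma X=\partial_cY$. By Fubini's theorem both identities hold as distributions on $\Omega$. The smooth functions $\bar X$ and $\bar Y$ therefore satisfy
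\begin{equation}\label{eq:closed}
\partial_\alpha\bar X=\partial_a\bar Y\qquad\text{and}\qquad\partial_\gamma\bar X=\partial_c\bar Y .
\end{equation}
Adding these equations gives $\partial_s\bar Y(P(s,\sigma,\delta))=\partial_\sigma\bar X(P(s,\sigma,\delta))$. We integrate over $s$ and $\sigma$ and obtain
\begin{equation}\label{eq:rect}
0.04\,\bigl(J(\tfrac13,\delta)-J(0,\delta)\bigr)=\int_0^{1/3}\Bigl(\bar X(P(s,0.47,\delta))-\bar X(P(s,0.43,\delta))\Bigr)\,ds .
\end{equation}
Since $0\leq Y\leq1$ and the smoothing in $a$ has width $\rho$, we have $|\partial_a\bar Y|=O(1/\rho)$. By~\eqref{eq:closed} also $|\partial_\alpha\bar X|=O(1/\rho)$, even though the smoothing in $\alpha$ is much finer. Changing $\delta$ from $-3\eta$ to $3\eta$ moves only the coordinate $\alpha$, so it changes the right side of~\eqref{eq:rect} by $O(\eta/\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
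All inputs that contribute to $J(0,-3\eta)$ have $\alpha<\gamma$. Those that contribute to $J(0,3\eta)$ have $\gamma<\alpha\leq1/2$ and $c\leq3\rho$. Those that contribute to $J(\frac13,3\eta)$ have $c\geq1/3$. Moreover $J(\frac13,-3\eta)\geq0$. Lemmas~\ref{lem:bounds} and~\ref{lem:rigid} now give
\[
0.3\,(1+22\varepsilon)\;\geq\;J(\tfrac13,3\eta)\;\geq\;\tfrac12-O(\rho)-\varepsilon-O(\eta/\rho).
\]
Letting first $\eta$ and then $\rho$ tend to zero yields $7.6\,\varepsilon\geq0.2$. This is false for $b_2\geq1000$.
\end{proof}

\subsection{Correlated types}

\begin{thm}\label{thm:corr}
There is a correlated prior for two bidders and one item for which no auction without positive transfers is Bayesian incentive compatible, individually rational, and interim Pareto optimal.
\end{thm}

\begin{proof}
Bidder~1 has budget $1$ and valuation $2$ or $20$. Bidder~2 has budget $100$ and valuation $3$ or $10$. The profiles $(2,3)$ and $(20,10)$ have probability $0.49$ each, and the other two have probability $0.01$ each.

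Assume that such an auction exists, and take supporting weights from Theorem~\ref{thm:char}(b). By individual rationality neither type of bidder~2 can always pay $100$, so both have weight $1$. Hence type $2$ of bidder~1 never wins, and his utility is at most $0$.

Let $\lambda$ be the weight of type $20$. If $20\lambda>3$, this type always wins against valuation $3$. Type $2$ then obtains at least $0.98\cdot2-1>0$ by reporting $20$, which contradicts incentive compatibility. If $20\lambda\leq3$, type $20$ always pays $1$ and never wins against valuation $10$. His utility is then at most $0.02\cdot20-1<0$, which contradicts individual rationality.
\end{proof}

\newpage
\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0pt}

\bibitem{Arrow} K.~J. Arrow. The property rights doctrine and demand revelation under incomplete information. In \emph{Economics and Human Welfare}. Academic Press, 1979.

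\bibitem{AGV} C.~d'Aspremont and L.-A. G\'erard-Varet. Incentives and incomplete information. \emph{Journal of Public Economics}, 11, 1979.

\bibitem{Ausubel} L.~M. Ausubel. An efficient ascending-bid auction for multiple objects. \emph{American Economic Review}, 94, 2004.

\bibitem{BCHIL} M.~Babaioff, R.~Cole, J.~Hartline, N.~Immorlica, and B.~Lucier. Non-quasi-linear agents in quasi-linear mechanisms. In \emph{ITCS}, 2021.

\bibitem{Baisa} B.~Baisa. Efficient multiunit auctions for normal goods. \emph{Theoretical Economics}, 15, 2020.

\bibitem{BBW} S.~Balseiro, O.~Besbes, and G.~Weintraub. Repeated auctions with budgets in ad exchanges: Approximations and design. \emph{Management Science}, 61, 2015.

\bibitem{BKK} S.~Balseiro, C.~Kroer, and R.~Kumar. Contextual standard auctions with budgets: Revenue equivalence and efficiency guarantees. \emph{Management Science}, 69, 2023.

\bibitem{BCMX} S.~Bhattacharya, V.~Conitzer, K.~Munagala, and L.~Xia. Incentive compatible budget elicitation in multi-unit auctions. In \emph{SODA}, 2010.

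\bibitem{CKK} X.~Chen, C.~Kroer, and R.~Kumar. The complexity of pacing for second-price auctions. In \emph{EC}, 2021.

\bibitem{CHLS} R.~Colini-Baldeschi, M.~Henzinger, S.~Leonardi, and M.~Starnberger. On multiple round sponsored search auctions with budgets. arXiv:1112.6361, 2011.

\bibitem{CKSS} V.~Conitzer, C.~Kroer, E.~Sodomka, and N.~Stier-Moses. Multiplicative pacing equilibria in auction markets. \emph{Operations Research}, 70, 2022.

\bibitem{DLN} S.~Dobzinski, R.~Lavi, and N.~Nisan. Multi-unit auctions with budget limits. \emph{Games and Economic Behavior}, 74, 2012.

\bibitem{DPL} S.~Dobzinski and R.~Paes Leme. Efficiency guarantees in auctions with budgets. In \emph{ICALP}, 2014.

\bibitem{DHS} P.~D\"utting, M.~Henzinger, and M.~Starnberger. Auctions with heterogeneous items and budget limits. arXiv:1209.6448, 2012.

\bibitem{Fan} K.~Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences}, 39, 1953.

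\bibitem{FLSS} A.~Fiat, S.~Leonardi, J.~Saia, and P.~Sankowski. Single valued combinatorial auctions with budgets. In \emph{EC}, 2011.

\bibitem{FLP} D.~Fotakis, K.~Lotidis, and C.~Podimata. A bridge between liquid and social welfare in combinatorial auctions with submodular bidders. In \emph{AAAI}, 2019.

\bibitem{GP} R.~Garratt and M.~Pycia. Efficient bilateral trade. Working paper.

\bibitem{GMP} G.~Goel, V.~Mirrokni, and R.~Paes Leme. Polyhedral clinching auctions and the AdWords polytope. \emph{Journal of the ACM}, 62, 2015.

\bibitem{HM} B.~Holmstr\"om and R.~Myerson. Efficient and durable decision rules with incomplete information. \emph{Econometrica}, 51, 1983.

\bibitem{JSSZ} M.~Jackson, L.~Simon, J.~Swinkels, and W.~Zame. Communication and equilibrium in discontinuous games of incomplete information. \emph{Econometrica}, 70, 2002.

\bibitem{KST} T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis. Tight liquid welfare guarantees for auctions with budgets. arXiv:2609.39532, 2026.

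\bibitem{LR} J.-J. Laffont and J.~Robert. Optimal auction with financially constrained buyers. \emph{Economics Letters}, 52, 1996.

\bibitem{LM} R.~Lavi and M.~May. A note on the incompatibility of strategy-proofness and Pareto-optimality in quasi-linear settings with public budgets. \emph{Economics Letters}, 115, 2012.

\bibitem{Le} P.~Le. Pareto optimal budgeted combinatorial auctions. \emph{Theoretical Economics}, 13, 2018.

\bibitem{MMP} H.~Ma, R.~Meir, and D.~Parkes. Social choice for agents with general utilities. In \emph{IJCAI}, 2016.

\bibitem{Maskin} E.~Maskin. Auctions, development, and privatization: Efficient auctions with liquidity-constrained buyers. \emph{European Economic Review}, 44, 2000.

\bibitem{MW} P.~Milgrom and R.~Weber. Distributional strategies for games with incomplete information. \emph{Mathematics of Operations Research}, 10, 1985.

\bibitem{Miralles} A.~Miralles. Cardinal Bayesian allocation mechanisms without transfers. \emph{Journal of Economic Theory}, 147, 2012.

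\bibitem{Negishi} T.~Negishi. Welfare economics and existence of an equilibrium for a competitive economy. \emph{Metroeconomica}, 12, 1960.

\bibitem{PV} M.~Pai and R.~Vohra. Optimal auctions with financially constrained buyers. \emph{Journal of Economic Theory}, 150, 2014.

\end{thebibliography}

\newpage
\appendix

\section{Proof of Theorem~\ref{thm:char}(b)}

Let $(o,p)$ be the random allocation of the given auction, let $U_i$ be its interim utilities, and let $\mathrm{Rev}$ be its expected revenue. All of them are bounded. Let $Q$ be the set of tuples $q=(q_1,\dots,q_n)$ with $q_i(\theta_i)=\E[v_i(o')\mid\theta_i]$ for some randomized assignment rule $o'$. The set $Q$ is convex.

Take $q\in Q$, use the corresponding assignment rule, and charge type $\theta_i$ the amount $\min\{b_i,\,q_i(\theta_i)-U_i(\theta_i)\}$. This is legal and gives every type at least $U_i(\theta_i)$. Interim Pareto optimality therefore implies
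\begin{equation}\label{eq:minrev}
\sum_i\E\bigl[\min\{b_i,\,q_i-U_i\}\bigr]\leq\mathrm{Rev}\qquad\text{for all }q\in Q .
\end{equation}

Let $\Lambda$ be the set of tuples of measurable functions $\lambda_i:\Theta_i\to[0,1]$, identified up to null sets. It is convex, and it is compact in the weak$^*$ topology of $L^\infty$. Define
\[
f(\lambda,q):=\sum_i\E\bigl[\lambda_i(q_i-U_i)+(1-\lambda_i)b_i\bigr].
\]
The left side of~\eqref{eq:minrev} equals $\min_{\lambda\in\Lambda}f(\lambda,q)$. We use the minimax theorem of Fan~\cite{Fan} in the following form: if $\Lambda$ is compact and convex, $Q$ is convex, and $f$ is affine in each argument and continuous in $\lambda$, then $\min_\lambda\sup_qf=\sup_q\min_\lambda f$. It yields a single $\lambda\in\Lambda$ with $f(\lambda,q)\leq\mathrm{Rev}$ for all $q\in Q$.

Since $U_i=\E[v_i(o)-p_i\mid\theta_i]$, we have
\[
\mathrm{Rev}=\sum_i\E\bigl[\lambda_i(v_i(o)-U_i)+(1-\lambda_i)p_i\bigr].
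\]
Now choose the $q$ that belongs to a rule that always maximizes $\sum_i\lambda_iv_i$. Then $f(\lambda,q)\leq\mathrm{Rev}$ becomes
\[
\E\Bigl[\max_{o'}\sum_i\lambda_iv_i(o')-\sum_i\lambda_iv_i(o)\Bigr]+\sum_i\E\bigl[(1-\lambda_i)(b_i-p_i)\bigr]\leq0 .
\]
All the integrands are non-negative, so they vanish with probability one. Hence $\lambda$ supports the auction.\qed

\section{Proof of Theorem~\ref{thm:exist} for arbitrary priors}
\label{app:limit}

Let $\mu_i$ be the distribution of $\theta_i$. Choose distributions $\mu_i^k$ that have finite support, contain only types with positive budgets, and converge weakly to $\mu_i$. The empirical distributions of independent samples from $\mu_i$ have these properties almost surely. For each $k$, the proof in the text gives a balanced distribution $\pi^k$ for the prior $\prod_i\mu_i^k$.

All $\pi^k$ are distributions on the compact metric space
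\[
Z:=\bigl\{(\theta,\lambda,o,p)\bigm|\theta_i\in\Theta_i,\ \lambda_i\in[0,L],\ o\in O,\ -K\leq p_i\leq b(\theta_i)\ \text{for all } i\in I\bigr\}.
\]
A subsequence therefore converges weakly to a distribution $\pi$ on $Z$. We verify that $\pi$ is balanced.

(B1) The marginal of $\pi$ on $\theta_i$ is $\mu_i$. Under each $\pi^k$ the pairs $(\theta_i,\lambda_i)$ have a product distribution, and a weak limit of product distributions is a product distribution.

(B2) The bids are continuous on $Z$. So the set of points of $Z$ at which~\eqref{eq:obj} equals $\max_{o'}\sum_iw_i(o')$ is closed. It has probability one under every $\pi^k$, and hence under $\pi$.

(B3) The function $p_i-e_i$ is continuous on $Z$. For every continuous function $g$ of $(\theta_i,\lambda_i)$, the expectation of $g\cdot(p_i-e_i)$ is zero under every $\pi^k$, and hence under $\pi$. This implies $\E[p_i-e_i\mid\theta_i,\lambda_i]=0$ under $\pi$.

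The conditional distributions that define the auction exist because $Z$ is a compact metric space.\qed

\section{Proof of Theorem~\ref{thm:unique}}

By Theorem~\ref{thm:char}(b) the auction is supported by weights $\lambda_i(\theta_i)\in[0,1]$. With these weights (B1) and (B2) hold, and it remains to prove (B3).

Fix a bidder $i$, a budget $b>0$, and a direction $z$, and consider the types $(tz,b)$ with $t\in(0,\ell]$. For such a type let $\lambda(t)$ be the weight, $p(t)$ the expected payment, and $r(t)$ the expected externality, and let $x(t):=\E[z(o)\mid\theta_i]$. The prior is radial. So for almost every $(z,b)$ there is a set $T\subseteq(0,\ell]$ of full Lebesgue measure on which incentive compatibility, individual rationality, and the support conditions all hold. We show that $p(t)=r(t)$ for almost every $t\in T$.

\emph{The externality.} With $H$ as in~\eqref{eq:H}, let $h(s):=H(sz)$ for $s\in\R$. This function is convex and $h(0)=0$. Let $t\in T$ and $s=\lambda(t)t$. The assignment maximizes $sz+S_i$ with probability one, so $h(s)=sx(t)-r(t)$. For any other $s'$, evaluating $s'z+S_i$ at the same assignment gives $h(s')\geq s'x(t)-r(t)$. Hence
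\begin{equation}\label{eq:sub}
x(t)\in\partial h(\lambda(t)t)\qquad\text{and}\qquad r(t)=h^*(x(t)),
\end{equation}
where $\partial h$ is the subdifferential and $h^*(x):=\sup_{s'}(s'x-h(s'))$.

\emph{The utility.} All types on the ray have the same budget, so each of them can afford to imitate the others. By incentive compatibility $x$ and $p$ are non-decreasing on $T$. Moreover, the convex function
\[
U(t):=\sup_{t'\in T}\bigl(tx(t')-p(t')\bigr),\qquad t\in[0,\ell],
\]
equals the interim utility on $T$ and has derivative $x(t)$ almost everywhere. Individual rationality and the absence of positive transfers give $0\leq U(t)\leq t$ and $p(t)\leq t$ on $T$. So $U(0)=0$, and $t_0:=\sup\{t\in T\mid p(t)<b\}$ is positive.

\emph{Types below $t_0$.} For $t\in T$ with $t<t_0$ we have $p(t)<b$, and thus $\lambda(t)=1$. By~\eqref{eq:sub}, $U$ and $h$ have the same derivative almost everywhere on $(0,t_0)$, so $U=h$ on $[0,t_0]$. Therefore $p(t)=tx(t)-h(t)=r(t)$.

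\emph{Types above $t_0$.} Suppose that $t_0<\ell$. All $t\in T$ with $t>t_0$ pay $b$. By incentive compatibility they have the same value $x(t)=\hat x$, and $U(t)=t\hat x-b$. Continuity at $t_0$ gives $t_0\hat x-h(t_0)=b$.

We claim that $\hat x\in\partial h(t_0)$. Since $U$ is convex and agrees with $h$ up to $t_0$, the slope $\hat x$ is at least the left derivative of $h$ at $t_0$. By~\eqref{eq:sub} and $\lambda(t)\leq1$, it is at most the right derivative of $h$ at every $t\in T$ with $t>t_0$. The right derivative of a convex function is right-continuous, so $\hat x$ is also at most the right derivative at $t_0$. This proves the claim. It follows that $r(t)=h^*(\hat x)=t_0\hat x-h(t_0)=b=p(t)$.\qed

\section{Proof of Lemma~\ref{lem:bounds}}

The following four statements hold with probability one. In each case a violation would allow a trade of one item, or of a small fraction of an item in the divisible case, that is a Pareto improvement. Performing this trade whenever it is available would also improve the lottery. So the statements hold under either notion of Pareto optimality in Theorem~\ref{thm:imp}, and for the same reason all items are assigned.
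\begin{itemize}
\item[(P0)] If $y>0$, then $x=10$. For identical items this is true by definition. For additive valuations, bidder~1 could otherwise exchange the last item for one of the first ten. Both bidders would gain, since $a>\alpha$ and $\gamma>c$.
\item[(P1)] If $a>c$ and $x<10$, then $p_1>1-c$. Otherwise bidder~1 could buy from bidder~2 at the unit price $c$.
\item[(P2)] If $\alpha>\gamma$ and $y<1$, then $p_1>1-\gamma$. If $x<10$, this follows from (P1), since $a>\alpha>\gamma>c$. If $x=10$, bidder~1 could otherwise buy at the unit price $\gamma$.
\item[(P3)] If $\alpha<\gamma$ and $y>0$, or if $a<c$ and $x+y>0$, then $p_2>b_2-2$. Otherwise bidder~2 could buy from bidder~1 at the marginal valuation of bidder~1, which is below his own and below $2$.
\end{itemize}
Each bidder values all items together at less than $22$. By individual rationality $\E[p_2]\leq22$. As $p_2\geq0$, Markov's inequality shows that $p_2>b_2-2$ has probability at most $\varepsilon$.

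(a) By (P3), $Y\leq\Pr[y>0]\leq\varepsilon$.

(b) Suppose that bidder~1 reports $(2c,c)$ instead of $(a,\alpha)$. Individual rationality for this report bounds his expected payment by $21c$. We have $c<1/2$ and payments are non-negative, so by (P1) the event $x<10$ then has probability at most $21c/(1-c)\leq42c$. The false report thus gives him an expected utility of at least
\[
10a(1-42c)-21c\geq10a-861c .
\]
By incentive compatibility, the truthful report satisfies $aX+\alpha Y-\E[p_1]\geq10a-861c$. Since $X\leq10$ and $\alpha\leq1/2$, this gives $\E[p_1]\leq Y/2+861c$. On the other hand, (P2) gives
\[
\E[p_1]\geq(1-\gamma)\Pr[y<1]\geq(1-Y)/2 .
\]
Together these inequalities yield $Y\geq1/2-861c$.

(c) Let $0<t<c/a$, and let the true valuations of bidder~1 be $(ta,t\alpha)$. By (P3), a truthful report gives him a non-empty assignment with probability at most $\varepsilon$, so his expected utility is at most $22\varepsilon$. Reporting $(a,\alpha)$ gives him at least $taX-1$, because he never pays more than $1$. Hence $taX\leq1+22\varepsilon$, and letting $t$ tend to $c/a$ gives $cX\leq1+22\varepsilon$. By (P0) we have $X\geq10Y$. With $c\geq1/3$ it follows that $Y\leq0.3\,(1+22\varepsilon)$.\qed

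\end{document}
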